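\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rL}{\mathbf L}
\newcommand{\dP}{\mathbb P}
\newcommand{\dR}{\mathbb R}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\cD}{\mathscr D}
\newcommand{\cP}{\mathscr P}
\newcommand{\bx}{\mathbf x}
\newcommand{\om}{\omega}
\newcommand{\omi}{{\omega_1}}
\newcommand{\sq}{\subseteq}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\fo}{\mathrel{\mathtt{forc}}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A tower forcing for non-uniformizable sets with countable
cross-sections at a given projective level}
\author{Claude}
\date{Autonomous unpublished manuscript}
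\maketitle

\begin{abstract}
Kanovei and Lyubetsky proved that, for each $n\ge3$, there is a model of
ZFC in which some planar $\varPi^1_n$ set with Vitali classes as
cross-sections has no ROD uniformization, whereas $\varSigma^1_n(p)$ sets
with countable cross-sections have $\varDelta^1_{n+1}(p)$ uniformizations.
We give a short self-contained proof. The forcing is generated by a single
almost decreasing $\omi$-sequence of closed cosets in the group
$2^{\omi\times\om}$.
\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

A set $Q\sq P$ \emph{uniformizes} a planar set $P$ if it picks exactly one
point from each non-empty cross-section $P_t=\{y:\ang{t,y}\in P\}$.
Luzin~\cite{luz} asked whether a definable set can fail to have a definable
uniformization. A very broad reading of ``definable'' is given by the class
ROD. A set is $\OD(r)$ if it is definable from the real $r$ and ordinals,
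and it is ROD if it is $\OD(r)$ for some $r$. All projective sets are ROD.

The Novikov--Kondo--Addison theorem (see~\cite{mos}) rules out
$\mathbf\Sigma^1_2$ examples. Levy~\cite{levy} found a model with a
$\varPi^1_2$ set that has no ROD uniformization. The non-empty
cross-sections of his set are uncountable. Using products of variants of
Jensen's forcing~\cite{jen}, Kanovei and Lyubetsky obtained $\varPi^1_2$
examples whose cross-sections are countable~\cite{kl16}, and then examples
whose cross-sections are \emph{Vitali classes}, that is, sets of the form
$y+\dQ$~\cite{kl18}. See \cite{kl26} for a recent application of the first
of these models. In~\cite{kl19} they showed that the first failure of
countable-section uniformization can be placed at any higher projective
level. The purpose of this paper is to give a simpler proof of that result.

\section{The main results}\label{s:main}

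\begin{theorem}[Kanovei and Lyubetsky \cite{kl19}]\label{main}
For every $n\ge3$, some model of {\rm ZFC} satisfies both statements below.
\begin{enumerate}
\item[\rm(i)]
Some $\varPi^1_n$ set $P\sq\dR\times\dR$, each of whose cross-sections
$P_t$ is a Vitali class, has no {\rm ROD} uniformization.
\item[\rm(ii)]
For any $p\in\dR$, each $\varSigma^1_n(p)$ set $P'\sq\dR\times\dR$ with
countable cross-sections has a $\varDelta^1_{n+1}(p)$ uniformization.
\end{enumerate}
\end{theorem}

We identify sets with their characteristic functions and write $+$ for
symmetric difference. For $y,y'\in2^\om$, $y\Eo y'$ means that $y+y'$ is
finite. $\HC$ is the set of hereditarily countable sets. The forcing
construction yields the following.

\begin{theorem}\label{model}
For every $n\ge3$ there is a generic extension of $\rL$ with
$\omi=\om_1^\rL$, containing a sequence $\ang{\bx_\xi:\xi<\omi}$ of
elements of $2^\om$, in which:
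\begin{enumerate}
\item[\rm(a)]
the set $K=\{\ang{\xi,y}:\xi<\omi\land y\Eo\bx_\xi\}$ is $\Pi_{n-1}$
over $\HC$, without parameters;
\item[\rm(b)]
for every $r\in2^\om$ there is $\xi<\omi$ such that $\bx_\xi$ is not
$\OD(r)$;
\item[\rm(c)]
for every $p\in2^\om$, all countable $\varSigma^1_n(p)$ subsets of $2^\om$
are included in $\rL[p]$.
\end{enumerate}
\end{theorem}

Besides the basic theory of forcing and of $\rL$, we use only the following
classical facts; see \cite[Chapters 13 and 25]{jech} and \cite{mos}.
\begin{enumerate}
\item[(F1)]
$\varSigma^1_1$ and $\varPi^1_1$ relations are absolute for transitive
models of ZFC and are $\Delta_1$ over $\HC$. For $m\ge1$, a set of reals is
$\varPi^1_{m+1}$ iff it is $\Pi_m$ over $\HC$.
\item[(F2)]
If $<_r$ is the canonical well-ordering of $2^\om\cap\rL[r]$, then
$y'<_ry$ is a $\varSigma^1_2$ relation of $y',y,r$.
\item[(F3)]
(Shoenfield.) For each $\varSigma^1_2$ formula $\varphi(y_1,\dots,y_k)$
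there is a tree $T_\varphi$ on $2^k\times\om_1^\rL$, $\Delta_1$ over
$\rL_{\om_1^\rL}$, such that in any extension of $\rL$ preserving $\omi$ we
have
$\varphi(\vec y)\Leftrightarrow
\exists w\in\om_1^\om\,(\ang{\vec y,w}\in[T_\varphi])$.
\end{enumerate}

\noindent\textbf{Theorem~\ref{model} implies Theorem~\ref{main}.}
We argue in the extension, and fix a $\varDelta^1_1$ bijection between
$\dR$ and $2^\om$.

(i) View each $t\in\dR$ as a code of a binary relation on a subset of
$\om$. Let $|t|$ be its order type if it is a well-ordering, and $|t|=0$
otherwise. The map $t\mapsto|t|$ is $\Sigma_1$ over $\HC$, so
$K'=\{\ang{t,y}:\ang{|t|,y}\in K\}$ is $\varPi^1_n$ by (a) and (F1). The
recursive injection $c(y)=\sum_{k\in y}3^{-k}$ of $2^\om$ into $\dR$ sends
each $\mathsf E_0$-class into a Vitali class. Therefore
\[
P=\{\ang{t,u}:\exists q\in\dQ\;
(u+q\in\operatorname{ran}c\;\land\;\ang{t,c^{-1}(u+q)}\in K')\}
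\]
is a $\varPi^1_n$ set with $P_t=c(\bx_{|t|})+\dQ$ for all $t$. Suppose that
an $\OD(r)$ set uniformizes $P$. Each $\xi<\omi$ equals $|t|$ for some
constructible, hence ordinal definable, $t$. So $c(\bx_\xi)+q$ is $\OD(r)$
for some rational $q$, and then $\bx_\xi$ is $\OD(r)$. This contradicts~(b).

(ii) We may replace $\dR$ by $2^\om$. By (c), $P'_t\sq\rL[p,t]$ for all $t$.
Hence
\[
Q=\{\ang{t,y}\in P':\forall y'\,
(y'<_{\ang{p,t}}y\Rightarrow\ang{t,y'}\notin P')\}
\]
uniformizes $P'$. By (F2), $Q$ is a difference of two $\varSigma^1_n(p)$
sets.\qed

\section{Structure of the paper}

Sections \ref{s:cubes}--\ref{s:maps} deal with \emph{cubes}, certain closed
cosets in $2^{\omi\times\om}$. They are a group-theoretic variant of the
products of $\mathsf E_0$-large trees used in \cite{kl19}; see \cite{gkl}
on these trees. The forcing and its generic extension are studied in
Sections \ref{s:forcing}--\ref{s:ext}. Claims (a) and (b) of
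Theorem~\ref{model} are proved in Section~\ref{s:def}, and claim (c) in
Sections \ref{s:aux} and~\ref{s:count}.

No result of \cite{kl19} is assumed, but we follow its general plan, and
several ideas are borrowed. Sealing dense sets that are guessed by
condensation is due to Jensen~\cite{jen}. Making a construction in $\rL$
generic up to a fixed level of definability goes back to
Harrington~\cite{har}. We combine this with an auxiliary forcing relation,
as is done in \cite{klE0,kl19}. Lemma~\ref{dich} is a variant of the
reducibility theorem in \cite[Section~8]{kl19}, which descends
from~\cite{kan}. The proof becomes simpler in four places.
\begin{enumerate}
\item
The forcing of \cite{kl19} is a product of $\omi$ Jensen-type forcings, and
each stage of its construction builds a generic system of infinitely many
fusion sequences. Here each stage adds \emph{one} cube, almost included in
all earlier ones. The whole apparatus of multiforcings, submultiforcings,
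collages and systems disappears. This tower is suggested by the known
factorization of Silver forcing and $\mathsf E_0$-forcing through a
$\sigma$-closed quotient; compare \cite{gri,zap}.
\item
We do not diagonalize against continuous maps to exclude unwanted generic
reals. Cubes are cosets, so the difference of two reals that follow the
tower is almost included in arbitrarily sparse constructible sets. The
forcing is $\om^\om$-bounding, so this difference is finite.
\item
We use translations of the generic point in place of permutations of $\omi$
and the density argument that they require. (Transformations of Silver
trees play a related role in \cite{klE0}, for sets without parameters.)
Starting the induction from (F3) also removes the lemma on the Baire
property.
\item
In the dichotomy for continuous maps we compare only the two halves of one
cell, rather than all pairs of cells.
\end{enumerate}

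\section{Cubes}\label{s:cubes}

\textbf{We argue in $\rL$} until the end of Section~\ref{s:key}.

Let $I=\omi\times\om$ and $I_\gamma=\gamma\times\om$. The set
$\{\xi\}\times\om$ is \emph{column} $\xi$. Subsets of $I$ are called
\emph{points}. They form a compact group $2^I$ under $+$. For a point $x$,
put $x_\xi=\{k:\ang{\xi,k}\in x\}\in2^\om$. The letters $e$ and $F$ always
denote finite subsets of $I$.

\begin{definition}
Let $0<\gamma<\omi$. Let $B$ be a family of pairwise disjoint non-empty
finite subsets of $I$, called \emph{blocks}, such that each block lies in a
single column, each column includes infinitely many blocks, and $\{i\}\in B$
for all $i\in I\smallsetminus I_\gamma$. For any point $a$, the set
\[
\textstyle X=\{a+\bigcup B':B'\sq B\}
\]
is a \emph{$\gamma$-cube}. A \emph{cube} is a $\gamma$-cube for some
$\gamma$.
\end{definition}

A $\gamma$-cube is also a $\gamma'$-cube for $\gamma<\gamma'<\omi$, and
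whether $x$ belongs to it depends only on $x\cap I_\gamma$. A cube $X$ is a
coset of the closed group $H(X)=X+X$ of all unions of blocks. In
particular, $X$ determines its blocks, and $Y\sq X$ implies $H(Y)\sq H(X)$.
Let $H_\xi(X)$ be the group of those $h\in H(X)$ that lie in column $\xi$.
Its finite non-empty elements are topologically dense in it.

The \emph{$F$-cells} of $X$ are the sets
\[
X(x,F)=\{z\in X:z\cap F=x\cap F\},\qquad x\in X.
\]
They partition $X$ into finitely many cubes, whose blocks are the blocks of
$X$ disjoint from $F$. A \emph{shift} of $X$ is a cube $X+e$ with $e$
finite. A \emph{piece} of $X$ is a shift of a cell of $X$. Pieces of pieces
of $X$ are pieces of $X$. Those pieces of a $\gamma$-cube $X$ that are
themselves $\gamma$-cubes are exactly the countably many sets $X(x,F)+e$
with $e,F\sq I_\gamma$.

Write $Y\le^*X$ if $Y$ is covered by finitely many shifts of $X$. This
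relation is transitive. The $F$-cells of $X$ are shifts of one another, so
every piece $Y$ of $X$ satisfies $Y\le^*X\le^*Y$.

\begin{lemma}\label{comp}
If $X,Y$ are $\le^*$-comparable $\gamma$-cubes, then some $\gamma$-cube
$Z\sq Y$ is a piece of $X$ or of $Y$ and is included in a shift of $X$.
\end{lemma}

\begin{proof}
Let $Y\le^*X$. Finitely many closed sets $X+e$ cover $Y$, so one of them
includes a cell $Z=Y(y,F)$. As $X+e$ and $Y$ are $\gamma$-cubes, we can
take $F\sq I_\gamma$. If $X\le^*Y$, find in the same way a cell $C$ of $X$
with $C\sq Y+e$, and put $Z=C+e$.
\end{proof}

\textbf{Coding.}
A $\gamma$-cube $X$, with $\gamma$ least possible, is coded by the set of
pairs $\ang{F,x\cap F}$, where $x\in X$ and $F\sq I_\gamma$. If
$f:2^I\to\om_1^\om$ is continuous ($\omi$ being discrete), then by
compactness each value $f(x)(k)$ depends on a fixed finite set of
coordinates of $x$. So $f$ is coded by a sequence of finite tables, and
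$f(x)$ depends only on $x\cap I_\gamma$ for some $\gamma<\omi$. We identify
cubes and continuous maps with their codes. The codes belong to $\rL_\omi$,
and they define cubes and maps in any extension of~$\rL$.

Unless $\HC$ is mentioned, $\Sigma_m$ and $\Delta_m$ refer to
parameter-free definability over $\rL_\omi$, and $\mathbf\Sigma_m$ allows
parameters in $\rL_\omi$. Once a suitable $I_\gamma$ is enumerated,
quantifiers over points become quantifiers over reals. Thus, by (F1), being
a cube and inclusion of cubes are $\Delta_1$ and absolute. So are the
statements below which say that all points, or all pairs of points, of a
cube satisfy a given Borel condition. The relation $\le^*$ is $\Sigma_1$.

\section{Fusion}\label{s:fusion}

We use the customary scheme for embedding $\mathsf E_0$. Fix
$0<\gamma<\omi$ and a sequence $\ang{\xi_k:k<\om}$ that lists the ordinals
below $\gamma$, each infinitely often. A \emph{fusion sequence} consists of
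$\gamma$-cubes $U_0\supseteq U_1\supseteq\cdots$ and pairwise disjoint
non-empty finite sets $v_k\in H_{\xi_k}(U_k)$. Put
\[
\textstyle F_k=\bigcup_{j<k}v_j,\qquad
\Gamma_k=\{\bigcup_{j\in s}v_j:s\sq k\}.
\]
By compactness, there is a point $a\in\bigcap_kU_k$. The $\gamma$-cube $X$
that contains $a$, and whose blocks inside $I_\gamma$ are the sets $v_k$,
is called a \emph{limit} of the sequence. All blocks of $X(a,F_k)$ belong
to the closed group $H(U_k)$, so $X(a,F_k)\sq U_k$. Hence
\begin{equation}\label{cells}
\text{the $F_k$-cells of $X$ are the sets }X(a,F_k)+e\sq U_k+e,
\quad e\in\Gamma_k .
\end{equation}

Say that a cube $X$ \emph{seals} a set $D$ of cubes if, for some $F$, every
$F$-cell of $X$ is included in a member of $D$. Sets of cubes are ordered
by inclusion, and density refers to this order.

\begin{lemma}\label{seal}
Let $\cP$ be a non-empty set of $\gamma$-cubes closed under shifts, and let
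$D_k\sq\cP$, $k<\om$, be dense in $\cP$. Then some $\gamma$-cube seals
every $D_k$.
\end{lemma}

\begin{proof}
We define a fusion sequence with $U_k\in\cP$. At step $k$, start with
$U=U_{k-1}$, or with any $U\in\cP$ if $k=0$. For each $e\in\Gamma_k$ in
turn, choose $Y\in D_k$ with $Y\sq U+e$, and replace $U$ by $Y+e$. Let
$U_k$ be the result, and let $v_k$ be any block of $U_k$ in column $\xi_k$
disjoint from $F_k$. By \eqref{cells}, a limit of this sequence is as
required.
\end{proof}

\section{Continuous maps}\label{s:maps}

A map $f$ \emph{ignores $\xi$ on} a cube $X$ if $f(x+h)=f(x)$ for all
$x\in X$ and $h\in H_\xi(X)$.

\begin{lemma}\label{dich}
Let $f,g:2^I\to2^\om$ be continuous. Every cube $V$ has a subcube $X$ with
one of the following properties:
\begin{enumerate}
\item[\rm(A)]
if $x,x'\in X$ and $f(x)=f(x')$, then $g(x)=g(x')$;
\item[\rm(B)]
there is $\xi$ such that $f$ ignores $\xi$ on $X$, while $g(x+h)\ne g(x)$
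for all $x\in X$ and all non-empty $h\in H_\xi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma$ such that $V$ is a $\gamma$-cube and $f,g$ depend only on the
coordinates in $I_\gamma$. In this proof we disregard all other
coordinates, and all cubes are $\gamma$-cubes. Say that
$\theta\in\{f,g\}$ \emph{feels $\xi$ on} $U$ if there is no subcube of $U$
on which $\theta$ ignores $\xi$. Both ignoring and feeling pass to
subcubes, and every cube has a subcube on which $\theta$ either ignores or
feels $\xi$.

We build a fusion sequence. Step $k$ begins with a cube $V_k$ whose points
all agree on $F_k$, where $V_0=V$. Shrinking finitely many times, find
$U_k\sq V_k$ such that, for every $\theta\in\{f,g\}$ and $e\in\Gamma_k$,
the map $\theta$ either ignores or feels $\xi_k$ on $U_k+e$. In the second
case call the pair $\ang{\theta,e}$ \emph{active}. We claim that, for an
active pair, the open set
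\[
O_{\theta e}=\{\ang{x,h}\in U_k\times H_{\xi_k}(U_k):
\theta(x+e)\ne\theta(x+e+h)\}
\]
is topologically dense in $U_k\times H_{\xi_k}(U_k)$. Otherwise it misses
all pairs that agree with some pair $\ang{x_0,h_0}$ on some finite set $F$.
Let $C=U_k(x_0,F)$. If $x\in C$ and $h\in H_{\xi_k}(C)$, then
$h\cap F=\varnothing$, so neither $\ang{x,h_0}$ nor $\ang{x+h,h_0+h}$ is in
$O_{\theta e}$. This gives
\[
\theta(x+e)=\theta(x+e+h_0)=\theta(x+e+h).
\]
Thus $\theta$ ignores $\xi_k$ on $C+e$, a contradiction.

By the claim, there is $\ang{x,v_k}\in U_k\times H_{\xi_k}(U_k)$, with
$v_k$ finite and non-empty, that lies in $O_{\theta e}$ for all active
pairs. The points of $U_k$ agree on $F_k$, so $v_k\cap F_k=\varnothing$. By
continuity, if $F\supseteq v_k$ is large enough and $V_{k+1}=U_k(x,F)$,
then $V_{k+1}+e$ and $V_{k+1}+e+v_k$ have disjoint $\theta$-images for all
active pairs $\ang{\theta,e}$. This completes step~$k$.

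Let $X\sq V$ be a limit of the sequence. Each $F_k$-cell of $X$ consists of
two $F_{k+1}$-cells, its \emph{halves}. By \eqref{cells} we have:
\begin{enumerate}
\item[$(*)$]
if $C$ is an $F_k$-cell of $X$ and $\theta\in\{f,g\}$, then either $\theta$
ignores $\xi_k$ on $C$, or $\theta$ feels $\xi_k$ on $C$ and the halves of
$C$ have disjoint $\theta$-images.
\end{enumerate}

\emph{Case 1: for some $k$ and some $F_k$-cell $C$, $f$ ignores $\xi_k$ on
$C$ and $g$ feels $\xi_k$ on $C$.}
Then $C$ satisfies (B) with $\xi=\xi_k$. Indeed, let $x\in C$ and
$\varnothing\ne h\in H_\xi(C)$, and let $j$ be least with $v_j\sq h$. Then
$j\ge k$, $\xi_j=\xi$, and the points $x$, $x+h$ lie in different halves of
an $F_j$-cell $C'\sq C$. Since $g$ does not ignore $\xi$ on $C'$, $(*)$
gives $g(x)\ne g(x+h)$.

\emph{Case 2: otherwise.}
Then $X$ satisfies (A). Let $x,x'\in X$ and $f(x)=f(x')$. We change $x'$
into $x$ one block at a time. Namely, we define points $x^k\in X(x,F_k)$
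with $f(x^k)=f(x)$ and $g(x^k)=g(x')$, starting with $x^0=x'$. If $x^k$ and
$x$ lie in the same half of $C=X(x,F_k)$, put $x^{k+1}=x^k$. If not, then
$f$ ignores $\xi_k$ on $C$ by $(*)$. So does $g$, by the case assumption,
and we can put $x^{k+1}=x^k+v_k$. The points $x^k$ converge to $x$, hence
$g(x)=g(x')$.
\end{proof}

\section{The forcing}\label{s:forcing}

Fix $n\ge3$. Using a universal $\Sigma_{n-2}$ set, list all
$\mathbf\Sigma_{n-2}$ sets of cubes as $W_\alpha$, $\alpha<\omi$, so that
the relation $X\in W_\alpha$ is $\Sigma_{n-2}$. For $0<\alpha<\omi$, let
$\mu_\alpha<\omi$ be least such that $\rL_{\mu_\alpha}$ contains a map from
$\om$ onto $\alpha$.

\begin{definition}[in $\rL$]\label{tower}
The \emph{tower} is the following $\le^*$-decreasing sequence of cubes
$\ang{X_\alpha:\alpha<\omi}$. We start with $X_0=2^I$.

\emph{Successor step.} Let $X_{\alpha+1}$ be the $<_\rL$-least cube
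$X\in W_\alpha$ with $X\le^*X_\alpha$. If there is none, let
$X_{\alpha+1}=X_\alpha$.

\emph{Limit step.} Let $\gamma_\alpha$ be the least $\gamma\ge\alpha$ such
that all $X_\beta$, $\beta<\alpha$, are $\gamma$-cubes. Let $\dP_\alpha$ be
the set of those pieces of the cubes $X_\beta$, $\beta<\alpha$, that are
$\gamma_\alpha$-cubes. Let $\cD_\alpha$ be the countable family consisting
of all dense subsets of $\dP_\alpha$ that belong to $\rL_{\mu_\alpha}$,
together with the sets
\[
\{Z\in\dP_\alpha:Z\text{ is included in a shift of }X_\beta\},
\qquad\beta<\alpha .
\]
The displayed sets are dense by Lemma~\ref{comp}. So by Lemma~\ref{seal}
some $\gamma_\alpha$-cube seals all members of $\cD_\alpha$. Let $X_\alpha$
be the $<_\rL$-least such cube. It seals the displayed sets, hence
$X_\alpha\le^*X_\beta$ for all $\beta<\alpha$.

The forcing $\dP$ consists of all pieces of the cubes $X_\alpha$,
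$\alpha<\omi$. Smaller cubes are stronger conditions.
\end{definition}

\begin{lemma}\label{def}
The relation $X=X_\alpha$ is $\Sigma_{n-1}$.
\end{lemma}

\begin{proof}
At a limit step, $\gamma_\alpha$ and $\cD_\alpha$ are $\Sigma_1$ functions
of the preceding sequence. So each step takes the $<_\rL$-least cube with a
certain $\Sigma_{n-2}$ property, or repeats the last cube if there is none.
As $<_\rL$ is $\Delta_1$, this rule is a Boolean combination of
$\Sigma_{n-2}$ relations. Finally, $X=X_\alpha$ iff some sequence of length
$\alpha+1$ obeys the rule and ends with $X$.
\end{proof}

\section{Key forcing properties}\label{s:key}

Say that a cube $X$ \emph{settles} a set $W$ of cubes if either $X\in W$ or
no subcube of $X$ is in $W$. Here all subcubes count, not only those in
$\dP$.

\begin{lemma}[in $\rL$]\label{key}
\leavevmode
\begin{enumerate}
\item[\rm(i)]
For each $\alpha<\omi$, the conditions included in a shift of $X_\alpha$
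are dense in $\dP$.
\item[\rm(ii)]
For each $\mathbf\Sigma_{n-2}$ set $W$ of cubes, the conditions that settle
$W$ are dense in $\dP$.
\item[\rm(iii)]
If the sets $D_k\sq\dP$, $k<\om$, are dense, then there is $\alpha<\omi$
such that every shift of $X_\alpha$ seals every $D_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two conditions are $\le^*$-comparable, so Lemma~\ref{comp} applies.

(ii) Given $Y\in\dP$, take $\alpha$ with $W_\alpha=\{Z\in W:Z\sq Y\}$. If
$X_{\alpha+1}\in W_\alpha$, we are done. Otherwise no $Z\in W_\alpha$
satisfies $Z\le^*X_\alpha$. By (i), some condition $Y'\sq Y$ is included in
a shift of $X_\alpha$. Then $Y'$ has no subcube in~$W$.

(iii) Take a countable $M\prec\rL_{\om_2}$ containing the tower, $\dP$, and
$\ang{D_k:k<\om}$. Let $\alpha=M\cap\omi$. The transitive collapse maps $M$
onto some $\rL_\lambda$. It sends $\omi$ to $\alpha$, and each $A\in M$
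with $A\sq\rL_\omi$ to $A\cap M$. Since $\alpha$ is uncountable in
$\rL_\lambda$, we have $\lambda<\mu_\alpha$. Every cube in $M$ is an
$\alpha$-cube, and all finite subsets of $I_\alpha$ are in $M$. So, by
elementarity, $\gamma_\alpha=\alpha$ and $\dP_\alpha=\dP\cap M$.

Let $k<\om$ and $e\sq I_\alpha$. The set $D=\{Y+e:Y\in D_k\}$ is dense in
$\dP$ and belongs to $M$. Hence $D\cap M$ is dense in $\dP_\alpha$ and
belongs to $\rL_\lambda$, so $D\cap M\in\cD_\alpha$. Thus $X_\alpha$ seals
$D$, that is, $X_\alpha+e$ seals $D_k$. As $X_\alpha$ is an $\alpha$-cube,
all its shifts have this form.
\end{proof}

\section{Generic extension}\label{s:ext}

Fix a filter $G\sq\dP$ generic over $\rL$. \textbf{We argue in $\rL[G]$.}
Cubes and continuous maps are always those coded in $\rL$. A closed set is
\emph{coded in $\rL$} if its complement is the union of a constructible
family of basic clopen sets. Inclusion of a cube in such a set is absolute.

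If $X\in G$ and $F$ is finite, then exactly one $F$-cell of $X$ is in $G$,
because these cells form a maximal antichain below $X$. It follows that
there is a unique point $\bx$ lying in all cubes of $G$, and that
$X(\bx,F)\in G$ whenever $X\in G$. The reals $\bx_\xi$ of
Theorem~\ref{model} are the columns of this point.

\begin{lemma}\label{gen}
Let $z=\bx+a$, where $a\in\rL$ is a subset of $I$ countable in $\rL$.
\begin{enumerate}
\item[\rm(i)]
Every function $w:\om\to\om_1^\rL$ equals $f(z)$ for some continuous
$f\in\rL$.
\item[\rm(ii)]
If $z$ lies in a closed set $C$ coded in $\rL$, then $z\in X\sq C$ for some
cube~$X$.
\item[\rm(iii)]
Every $\mathbf\Sigma_{n-2}$ set $W$ of cubes is settled by a cube
containing $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $a$ preserves the classes of cubes, of continuous maps, of
closed sets coded in $\rL$, and of $\mathbf\Sigma_{n-2}$ sets of cubes. So
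we may assume that $z=\bx$.

(i) Let $\dot w$ be a name for $w$ that is forced to be a map from $\om$ to
$\om_1^\rL$, and let $D_k$ be the set of conditions deciding $\dot w(k)$.
Take $\alpha$ as in Lemma~\ref{key}(iii). By Lemma~\ref{key}(i), $G$
contains a shift $X$ of $X_\alpha$. In $\rL$, choose finite sets $F_k$ such
that every $F_k$-cell of $X$ decides $\dot w(k)$. Let $f(x)(k)$ be the
value decided by the $F_k$-cell of $X$ whose points agree with $x$ on
$F_k$, or $0$ if there is no such cell. Then $f$ is continuous and
$f(\bx)=w$.

(ii) A condition not included in $C$ has a cell included in one of the
basic sets that form the complement of $C$. Such a cell cannot be in $G$.
By genericity, some $X\in G$ is included in $C$.

(iii) This follows from Lemma~\ref{key}(ii).
\end{proof}

\begin{corollary}\label{bound}
$\omi=\om_1^\rL$, and every $w\in\om^\om$ is bounded pointwise by a
function in $\om^\om\cap\rL$.
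\end{corollary}

\begin{proof}
By Lemma~\ref{gen}(i), for each $w:\om\to\om_1^\rL$ there is a
constructible sequence of finite sets $A_k$ with $w(k)\in A_k$ for all $k$.
\end{proof}

\section{Definability of generic reals}\label{s:def}

\begin{lemma}\label{class}
Let $\xi<\omi$ and $y\in2^\om$. Then $y\Eo\bx_\xi$ iff for every
$\alpha<\omi$ there is $x\in X_\alpha$ with $y\Eo x_\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}(i), $\bx$ lies in a shift of each $X_\alpha$. This gives
the implication from left to right.

Conversely, suppose that $y$ satisfies the right-hand side but
$d=y+\bx_\xi$ is infinite. For a cube $X$, let $S(X)$ be the set of all $k$
such that $\ang{\xi,k}$ lies in a block of $X$. For each $\alpha$ there are
$x,x'\in X_\alpha$ with $d\Eo(x+x')_\xi$. Hence
\begin{equation}\label{almost}
d\smallsetminus S(X_\alpha)\text{ is finite for all }\alpha<\omi .
\end{equation}
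By Corollary~\ref{bound}, there is $b\in\om^\om\cap\rL$ such that $d$ meets
every interval $[m,b(m)]$. Let $W$ be the set of cubes $X$ such that $S(X)$
misses $[m,b(m)]$ for infinitely many $m$. This set is $\mathbf\Sigma_1$,
so $W=W_\alpha$ for some $\alpha$. Every cube has a subcube in $W$: in
column $\xi$, keep only a sufficiently sparse infinite set of blocks.
Therefore $X_{\alpha+1}\in W$, which contradicts~\eqref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}(a)]
By Lemma~\ref{class}, a pair $\ang{\xi,y}\in\omi\times2^\om$ is in $K$ iff
\[
\forall\alpha\,\forall X\,
\bigl(X=X_\alpha\Rightarrow\exists x\in X\,(y\Eo x_\xi)\bigr).
\]
The set $\rL_\omi$ is $\Sigma_1$ over $\HC$, so the premise is
$\Sigma_{n-1}$ over $\HC$ by Lemma~\ref{def}. The conclusion is $\Delta_1$
over $\HC$ by (F1). Thus $K$ is $\Pi_{n-1}$ over $\HC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}(b)]
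By Lemma~\ref{gen}(i), $r=f(\bx)$ for a continuous $f$. Take $\xi$ such
that $f$ depends only on the coordinates in $I_\xi$. Suppose that $\bx_\xi$
is $\OD(r)$. Then, for some formula $\chi$ with ordinal parameters, some
$X\in G$ forces
\[
\dot\bx_\xi=\{k:\chi(k,f(\dot\bx))\}.
\]
Let $v$ be a block of $X$ in column $\xi$. The map $Y\mapsto Y+v$ is an
automorphism of $\dP$ that fixes $X$. It sends $G$ to a generic filter $G'$
with $X\in G'$ and $\rL[G']=\rL[G]$, whose generic point is $\bx+v$. Since
$f(\bx+v)=r$, we get $(\bx+v)_\xi=\{k:\chi(k,r)\}=\bx_\xi$. This is
impossible, as $v\ne\varnothing$.
\end{proof}

\section{Auxiliary forcing relation}\label{s:aux}

We consider parameter-free formulas whose real variables range over
$2^\om$. For $m\ge2$, $\varSigma^1_{m+1}$ formulas are written as
$\exists u\,\neg\psi$, where $\psi$ is $\varSigma^1_m$. Below, $\vec f$ is
a finite tuple of continuous maps $2^I\to2^\om$, and $X$ is an arbitrary
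cube, not necessarily in $\dP$.

\begin{definition}[in $\rL$]
The relation $X\fo\varphi(\vec f)$ is defined by induction on $\varphi$.
\begin{enumerate}
\item[(I)]
If $\varphi$ is $\varSigma^1_2$, it means that there is a continuous
$g:2^I\to\om_1^\om$ with $\ang{\vec f(x),g(x)}\in[T_\varphi]$ for all
$x\in X$. Here $T_\varphi$ is the tree from (F3).
\item[(II)]
If $\varphi(\vec y)$ is $\exists u\,\neg\psi(\vec y,u)$, where $\psi$ is
$\varSigma^1_m$ and $m\ge2$, it means that there is a continuous
$g:2^I\to2^\om$ such that no cube $Y\sq X$ satisfies $Y\fo\psi(\vec f,g)$.
\end{enumerate}
\end{definition}

The relation passes from $X$ to its subcubes. By induction on $m\ge2$, for
a fixed $\varSigma^1_m$ formula $\varphi$ it is a $\Sigma_{m-1}$ relation
of $X$ and $\vec f$.

\begin{lemma}\label{truth}
Let $\varphi$ be a $\varSigma^1_m$ formula, $2\le m\le n$, and let
$z=\bx+a$ be as in Lemma~\ref{gen}. Then $\varphi(\vec f(z))$ holds in
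$\rL[G]$ iff some cube $X$ containing $z$ satisfies
$X\fo\varphi(\vec f)$.
\end{lemma}

\begin{proof}
Let $m=2$. By (F3) and Lemma~\ref{gen}(i), $\varphi(\vec f(z))$ holds iff,
for some continuous $g$, the point $z$ lies in the closed set
$\{x:\ang{\vec f(x),g(x)}\in[T_\varphi]\}$. This set is coded in $\rL$, so
Lemma~\ref{gen}(ii) gives the result.

Now let $\varphi$ be $\exists u\,\neg\psi$, where $\psi$ is $\varSigma^1_m$
and $2\le m<n$. Suppose that $\varphi(\vec f(z))$ holds. By
Lemma~\ref{gen}(i), $\psi(\vec f(z),g(z))$ fails for some continuous $g$,
which we may take to have values in $2^\om$. The set
$W=\{Y:Y\fo\psi(\vec f,g)\}$ is $\mathbf\Sigma_{m-1}$, and $m-1\le n-2$. So
by Lemma~\ref{gen}(iii) some cube $X$ containing $z$ settles $W$. By the
inductive hypothesis, $X\notin W$. Hence no subcube of $X$ is in $W$, and
$X\fo\varphi(\vec f)$.

Conversely, let $z\in X$, and let $g$ witness that $X\fo\varphi(\vec f)$.
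Suppose that $\psi(\vec f(z),g(z))$ holds. By the inductive hypothesis,
some cube $Y$ containing $z$ satisfies $Y\fo\psi(\vec f,g)$. By
Lemma~\ref{gen}(ii), there is a cube $Z\sq X\cap Y$. Then
$Z\fo\psi(\vec f,g)$, contrary to the choice of $g$. Thus $g(z)$ witnesses
$\varphi(\vec f(z))$.
\end{proof}

\section{Countable sets of reals}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{model}(c)]
In $\rL[G]$, let $A=\{y:\varphi(p,y)\}$ be countable, where $\varphi$ is
$\varSigma^1_n$, and let $y\in A$. By Lemma~\ref{gen}(i), $p=f(\bx)$ and
$y=g(\bx)$ for some continuous $f,g:2^I\to2^\om$. By Lemma~\ref{truth},
$\bx$ lies in a cube $X$ with $X\fo\varphi(f,g)$.

The cubes satisfying (A) or (B) of Lemma~\ref{dich} form a
$\mathbf\Sigma_1$ set $W$, and every cube has a subcube in $W$. So by
Lemma~\ref{gen}(iii), $\bx$ lies in a cube $Y\in W$. By
Lemma~\ref{gen}(ii), there is a cube $Z$ with $\bx\in Z\sq X\cap Y$. Then
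$Z\fo\varphi(f,g)$. Moreover $Z$ satisfies (A) or (B), as both properties
pass to subcubes. By (F1), this remains true in $\rL[G]$.

Suppose that (B) holds, with an ordinal $\xi$. Let $a\in H_\xi(Z)\cap\rL$.
Then $\bx+a\in Z$, so Lemma~\ref{truth} gives
$\varphi(f(\bx+a),g(\bx+a))$. Since $f(\bx+a)=p$, this means that
$g(\bx+a)\in A$. By (B), the reals $g(\bx+a)$ are distinct for distinct
$a$. There are uncountably many such $a$, because $\omi=\om_1^\rL$. This
contradicts the countability of $A$.

Therefore (A) holds. The closed set $\{x\in Z:f(x)=p\}$ is coded in
$\rL[p]$, and it is non-empty since it contains $\bx$. By compactness,
applied in $\rL[p]$, it contains a point $x'\in\rL[p]$. Now (A) gives
$y=g(\bx)=g(x')\in\rL[p]$.
\end{proof}

This completes the proof of Theorems \ref{model} and~\ref{main}.

\end{document}
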